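\documentclass[reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\sX}{{\mathcal{X}}}
\newcommand{\sY}{{\mathcal{Y}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}


\title[Segre-degenerate points: a simpler proof]{A Simpler Proof That
Segre-Degenerate Points Form a Semianalytic Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Segre variety, semianalytic, complexification, fibered power}
\subjclass[2020]{32C07 (Primary), 32B20, 14P15 (Secondary)}

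\begin{document}

\begin{abstract}
Lebl proved that the points of a real-analytic subvariety $X$ in $\C^n$ at which
the Segre germ has dimension at least $k$ form a closed semianalytic set, and a
subvariety when $X$ is coherent.  We give a simpler proof of the full theorem,
without normalization, direct images of semianalytic sets, or the
Cartan--Remmert theorem.  A cell decomposition coming from Weierstrass
preparation shows that, near any point, finitely many complex varieties account
for the complexifications of all the germs of $X$.  The dimension of a Segre germ
is then read off from the local dimension of a fibered power.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction} \label{section:intro}

The Segre varieties of a real-analytic set are obtained by freezing the conjugate
variables in its equations.  For a singular set, this construction requires care,
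because equations that generate the ideal at one point may fail to generate it at
points arbitrarily close by.  The Segre germs are then not the fibers of a single
holomorphic map, and it is not evident that their dimension varies in a tame way.
Lebl~\cite{Lebl} showed that it does.  The purpose of this note is to give a
simpler proof of his theorem.

The use of Segre varieties in CR geometry goes back to Webster~\cite{Webster} and
Diederich--Forn\ae ss~\cite{DF}, and the theory for submanifolds can be found
in~\cite{BER}.  For singular sets, see Burns--Gong~\cite{BG},
Adamus--Randriambololona--Shafikov~\cite{ARS}, and Lamel--Lebl~\cite{LL}.

Let $X$ be a real-analytic subvariety of an open set $U \subset \C^n$, and let
$I_q(X)$ be the ideal of real-analytic germs at $q \in X$ that vanish on $X$.  If
the components of $f(z,\bar{z})$ generate $I_q(X)$, then the \emph{Segre germ}
$\Sigma_q X$ is the germ at $q$ of $\{ z : f(z,\bar{q}) = 0 \}$.  Write
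\begin{equation*}
X_{[k]} = \{ q \in X : \dim \Sigma_q X \geq k \} .
\end{equation*}
When $X$ is a hypersurface, the points of $X_{[n]}$ are called
\emph{Segre-degenerate}.  The subvariety $X$ is \emph{coherent} if its ideal sheaf
is coherent, which means that generators of $I_p(X)$ also generate $I_q(X)$ for
all $q$ near $p$.  For hypersurfaces, the result reads as follows.

\begin{thm}[Lebl] \label{thm:hyper}
Suppose $X$ is a real-analytic subvariety of dimension $2n-1$ of an open set
$U \subset \C^n$.
\begin{enumerate}[(i)]
\item
The set $X_{[n]}$ is semianalytic.  Locally it lies in a complex-analytic
subvariety of dimension at most $n-2$, so its real dimension is at most $2n-4$.
\item
For coherent $X$, the set $X_{[n]}$ is itself a complex-analytic subvariety of
dimension at most $n-2$.
\end{enumerate}
\end{thm}

This is the case $d=2n-1$, $k=n$ of the main theorem.

\begin{thm}[Lebl] \label{thm:main}
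Suppose $X$ is a real-analytic subvariety of dimension $d < 2n$ of an open set
$U \subset \C^n$, and $0 \leq k \leq n$.
\begin{enumerate}[(i)]
\item
The set $X_{[k]}$ is closed and semianalytic.  The germ of $X_{[n]}$ at any point
lies in a complex-analytic germ of dimension at most $d-n-1$.
\item
For coherent $X$, the set $X_{[k]}$ is a closed real-analytic subvariety, and
$X_{[n]}$ is a complex-analytic subvariety of dimension at most $d-n-1$.
\end{enumerate}
\end{thm}

A set of negative dimension is understood to be empty.  In the arXiv version
of~\cite{Lebl}, whose numbering we follow, the bound in Theorem~1.2 is printed as
$n-d-1$.  This is a misprint: the bound proved there is $d-n-1$, and
Example~\ref{example:cone} shows that it is attained.

The proof in~\cite{Lebl}, the only one we know of, separates the local branches of
a complexification of $X$ by normalizing it.  The Cartan--Remmert theorem on fiber
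dimension is applied to the normalization.  To return to $X$, one proves that
finite holomorphic maps preserve semianalytic sets, using Weierstrass division and
the \L{}ojasiewicz--Tarski--Seidenberg theorem.  The lower-dimensional part of $X$
is handled by induction, and closedness is proved separately.  Normalization and
direct images are combined in a similar way by
Acquistapace--Broglia--Fernando~\cite{ABF}, following Tancredi and Tognoli, to
describe the points of noncoherence.

We replace these steps by two observations.  The first is that a semianalytic set
can be cut into finitely many cells that stay connected near every point, boundary
points included.  A local branch of a complex variety cannot split such a cell
among its regular points.  Hence the complexification of every germ of $X$ is the
germ of the closure of a union of cells, and there are only finitely many such
unions.  The second is that a fiber of a map to $\C^n$ has dimension at least $k$
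exactly when the $(n+1)$-fold fibered power of the map has dimension at least
$(n+1)k$ at the corresponding point.  Together they give a formula for $X_{[k]}$,
equation~\eqref{eq:formula}, that exhibits it as closed and semianalytic at once.
Beyond textbook facts on analytic sets, we need only that closures, connected
components, and local dimension behave well for semianalytic sets.

Both observations have antecedents.  The cells are those of the usual cylindrical
decomposition.  Their connectedness at boundary points is studied in the algebraic
case in~\cite{DLS}, and Lemma~\ref{lemma:cells} could also be deduced from
\L{}ojasiewicz's triangulation theorem~\cite{Loja:tri}, which we do not use.
Fibered powers were used to detect jumps in fiber dimension by
Kwieci\'nski--Tworzewski~\cite{KT} and Adamus--Bierstone--Milman~\cite{ABM}.
Theorem~\ref{thm:finite} is in the spirit of the work of Galbiati~\cite{Galbiati}
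on noncoherence and of Merrien~\cite{Merrien} on semicoherent sheaves.  The
treatment of $X_{[n]}$ in Proposition~\ref{prop:top} is essentially Lebl's.  What
we offer as new is the route to Theorem~\ref{thm:main}.

In \S~\ref{sec:prelim} we list the standard facts that we use and construct the
cells.  Segre germs and fibered powers are the subject of \S~\ref{sec:segre}.  The
coherent case is settled in \S~\ref{sec:coh} and the general case in
\S~\ref{sec:noncoh}.  Two examples are worked out in \S~\ref{sec:examples}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries} \label{sec:prelim}

Let $V \subset \R^N$ be open.  A subset of $V$ is a \emph{real-analytic
subvariety} if near each point of $V$ it is the zero set of finitely many
real-analytic functions.  It is \emph{semianalytic} if near each point of $V$,
membership in it is determined by the signs ($+$, $-$, or $0$) of finitely many
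real-analytic functions.  It is immediate that finite unions, finite intersections,
complements, and preimages under real-analytic maps of semianalytic sets are
semianalytic.  We use the following classical facts; see~\cite[\S 2]{BM} for the
first two and~\cite[Chapter 1]{Chirka} for the other two.

\begin{enumerate}[(F1)]
\item
The closure and the connected components of a semianalytic set are semianalytic.
\item
If $S$ is semianalytic in $V$ and $r \geq 0$, then
$\{ x \in V : \dim_x S \geq r \}$ is closed and semianalytic in $V$.  (Locally $S$
is a finite union of semianalytic submanifolds, and this set is the union of the
closures of those of dimension at least $r$.)
\item
If $Z$ is a nonempty complex-analytic subvariety of an open set $G$, then its
singular locus $Z_{\text{sing}}$ is a subvariety of smaller dimension.  The closure
in $G$ of any union of connected components of
$Z_{\text{reg}} = Z \setminus Z_{\text{sing}}$ is a subvariety of $G$.
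\item
Intersecting a complex-analytic germ with a hyperplane through its base point
lowers its dimension by at most one.
\end{enumerate}

Dimensions of complex-analytic sets are complex unless we say otherwise.

\begin{defn}
A set $C \subset \R^N$ is \emph{connected at} a point $x \in \R^N$ if $x$ has
arbitrarily small open neighborhoods $W$ such that $C \cap W$ is connected.  The
point $x$ need not lie in $C$, and the empty set counts as connected.
\end{defn}

\begin{lemma} \label{lemma:cells}
Let $S_1,\ldots,S_m$ be semianalytic in an open set $V \subset \R^N$, and let
$a \in V$.  Some open neighborhood $\Omega \subset V$ of $a$ has a partition into
finitely many connected semianalytic subsets, called cells, such that each
$S_i \cap \Omega$ is a union of cells and each cell is connected at every point of
$\Omega$.
\end{lemma}

\begin{proof}
We take $a=0$ and use induction on $N$, the case $N=0$ being trivial.  Make a
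linear change of coordinates and apply the Weierstrass preparation theorem to the
nonzero germs that describe the $S_i$.  We obtain a neighborhood
$V' \times I \subset V$ of $0$, where $I = (-r,r)$, and monic polynomials
$P_j(x,t)$ in $t$, with coefficients analytic in $x \in V'$, whose signs determine
membership in the $S_i$.  Let $P = t \prod_j P_j$.  After shrinking $V'$, all real
roots of $P(x,\cdot)$ lie in $I$.  The number of distinct complex roots of
$P(x,\cdot)$ is determined by the rank of the Sylvester matrix of $P$ and
$\partial P / \partial t$, so the level sets of this number are semianalytic in
$V'$.  Apply the induction hypothesis to them to get $\Omega' \subset V'$ and its
cells, and put $\Omega = \Omega' \times I$.

Fix a cell $D$ of $\Omega'$.  Given $x_0 \in D$, take small disjoint discs centered
at the distinct roots of $P(x_0,\cdot)$.  Roots vary continuously, and the number
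of distinct roots is constant on $D$.  So for $x \in D$ near $x_0$, each disc
contains exactly one root of $P(x,\cdot)$, and this root has the same multiplicity
in each $P_j(x,\cdot)$ as the center has in $P_j(x_0,\cdot)$.  Since nonreal roots
come in conjugate pairs, the root is real exactly when the center is.  As $D$ is
connected, the real roots of $P$ over $D$ are therefore continuous functions
$\xi_1 < \cdots < \xi_\ell$, and each $P_j$ vanishes everywhere or nowhere on the
graph of each of them.  Put $\xi_0 = -r$ and $\xi_{\ell+1} = r$.  The cells over
$D$ are the graphs and bands
\begin{equation*}
\{ x \in D ,\ t = \xi_i(x) \} \quad (1 \leq i \leq \ell),
\qquad
\{ x \in D ,\ \xi_i(x) < t < \xi_{i+1}(x) \} \quad (0 \leq i \leq \ell).
\end{equation*}
They are the connected components of $(D \times I) \cap \{ P = 0 \}$ and
$(D \times I) \cap \{ P \neq 0 \}$, so they are semianalytic by (F1).  Each $P_j$
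has constant sign on each of them.

It remains to check connectedness at a point $(x,t) \in \Omega$.  Take an
arbitrarily short interval $J = (b,c)$ containing $t$, with $b,c \in I$ not roots
of $P(x,\cdot)$.  Take an arbitrarily small neighborhood $W'$ of $x$ on which
$P(\cdot,b)$ and $P(\cdot,c)$ have no zeros and such that $D \cap W'$ is connected.
On $D \cap W'$, each $\xi_i$ stays below $b$, stays in $J$, or stays above $c$.
Hence a cell over $D$ meets $W' \times J$ in the empty set, in a continuous graph
over all of $D \cap W'$, or in the band between two disjoint such graphs.  In each
case the intersection is connected.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Segre varieties} \label{sec:segre}

From now on, $X$ is a real-analytic subvariety of dimension $d<2n$ of an open set
$U \subset \C^n$.  Use coordinates $(z,\zeta)$ on $\C^n \times \C^n$, and let
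$\iota(z) = (z,\bar{z})$.  The \emph{diagonal} $\iota(\C^n)$ is the fixed set of
$\sigma(z,\zeta) = (\bar{\zeta},\bar{z})$.  For $B \subset \C^n$ and
$Y \subset \C^n \times \C^n$, write
\begin{equation*}
B^* = \{ \bar{z} : z \in B \} , \qquad
S_q(Y) = \{ z : (z,\bar{q}) \in Y \} .
\end{equation*}

For $q \in X$, the \emph{complexification} $\sX_q$ is the germ at $\iota(q)$
defined by the complexifications of the elements of $I_q(X)$.  It is the smallest
complex-analytic germ containing the germ of $\iota(X)$, and
$\dim_{\C} \sX_q = \dim_q X \leq d$; see~\cite[Chapter V]{Narasimhan}.  By
definition, $\Sigma_q X$ is the germ at $q$ of $S_q(\sY)$, for any representative
$\sY$ of $\sX_q$.

Our claims are local, so we fix $p \in X$ and real-valued generators
$f = (f_1,\ldots,f_s)$ of $I_p(X)$.  Choose a polydisc $\Delta \subset U$ centered
at $p$, so small that $X \cap \Delta = \{ f = 0 \}$ and that $f = F \circ \iota$
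for a holomorphic map $F$ on $\Delta \times \Delta^*$.  Let
\begin{equation*}
Z = \{ (z,\zeta) \in \Delta \times \Delta^* : F(z,\zeta) = 0 \} .
\end{equation*}
As $f$ is real-valued, $F \circ \sigma = \overline{F}$.  Thus $\sigma(Z) = Z$, and
$Z$ meets the diagonal in $\iota(X \cap \Delta)$.  For $q \in X \cap \Delta$, the
germ of $Z$ at $\iota(q)$ contains $\sX_q$.  The two are equal if $f$ generates
$I_q(X)$, in particular if $q=p$.

\begin{lemma} \label{lemma:unique}
Let $T \subset \C^n \times \C^n$ be a complex submanifold with $\sigma(T) = T$, and
let $x \in T$ lie on the diagonal.  A holomorphic function that vanishes on
$T \cap \iota(\C^n)$ near $x$ vanishes on $T$ near $x$.
\end{lemma}

\begin{proof}
In the coordinates $\frac{z+\zeta}{2}$, $\frac{z-\zeta}{2i}$, the map $\sigma$ is
complex conjugation.  Near $x$, write $T$ as a graph $v = g(u)$ over some of these
coordinates.  Invariance gives $g(\bar{u}) = \overline{g(u)}$, so the points of $T$
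with $u$ real lie on the diagonal.  A holomorphic germ in $u$ that vanishes for
real $u$ is zero.
\end{proof}

Next we convert the dimension of $S_q(Y)$ into the local dimension of a set that
does not depend on $q$.  Define
\begin{equation*}
\widehat{Y} = \bigl\{ (z^0,\ldots,z^n,\zeta) \in (\C^n)^{n+2} :
(z^i,\zeta) \in Y \text{ for } i = 0,\ldots,n \bigr\} ,
\qquad
\widehat{q} = (q,\ldots,q,\bar{q}) .
\end{equation*}
The set $\widehat{Y}$ is the intersection of the preimages of $Y$ under $n+1$
linear maps.  So if $Y$ is a complex-analytic subvariety, or a semianalytic subset,
of an open set $G$, then the same is true of $\widehat{Y}$ in the open set
$\widehat{G}$.

\begin{lemma} \label{lemma:power}
Let $Y$ be a complex-analytic subvariety of an open subset of $\C^n \times \C^n$,
and suppose $\iota(q) \in Y$.  For every integer $k \geq 0$,
\begin{equation*}
\dim_q S_q(Y) \geq k
\quad \Longleftrightarrow \quad
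\dim_{\widehat{q}} \widehat{Y} \geq (n+1)k .
\end{equation*}
\end{lemma}

\begin{proof}
Let $e = \dim_q S_q(Y)$.  The $n$ equations $\zeta = \bar{q}$ cut out of
$\widehat{Y}$ the set $S_q(Y)^{n+1} \times \{ \bar{q} \}$, whose dimension at
$\widehat{q}$ is $(n+1)e$.  By (F4),
\begin{equation*}
(n+1)e \leq \dim_{\widehat{q}} \widehat{Y} \leq (n+1)e + n < (n+1)(e+1) .
\qedhere
\end{equation*}
\end{proof}

The case $k=n$ has extra structure, as observed
in~\cite[Proposition 3.7]{Lebl}.

\begin{prop} \label{prop:top}
The set $A = \{ q \in X \cap \Delta : \dim_q S_q(Z) = n \}$ is a complex-analytic
subvariety of $\Delta$ that contains $X_{[n]} \cap \Delta$, and
$\dim_p A \leq d-n-1$.
\end{prop}

\begin{proof}
The inclusion holds because $Z$ contains $\sX_q$ for $q \in X \cap \Delta$.  By the
identity theorem, $q \in A$ if and only if $F(\cdot,\bar{q}) \equiv 0$ on $\Delta$
(this condition implies $q \in X$).  Since $F \circ \sigma = \overline{F}$, the
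condition is equivalent to $F(q,\cdot) \equiv 0$ on $\Delta^*$.  So $A$ is the
common zero set of the holomorphic maps $F(\cdot,\zeta)$, $\zeta \in \Delta^*$, and
$A \times \Delta^* \subset Z$.

Let $B$ be an irreducible component of the germ $(A,p)$.  The irreducible germ
$B \times (\C^n,\bar{p})$ lies in $\sX_p$, so $\dim B + n \leq d$.  Suppose that
equality holds.  Then $B \times (\C^n,\bar{p})$ is an irreducible component of
$\sX_p$, and $\dim B = d-n < n$.  The diagonal points of this component lie in its
proper subgerm $B \times B^*$.  Replacing the component by $B \times B^*$ gives a
germ that is smaller than $\sX_p$ and still contains the germ of $\iota(X)$, a
contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Coherent varieties} \label{sec:coh}

When $X$ is coherent, the single variety $Z$ computes all the Segre germs near
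$p$, and little remains to be done.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take $\Delta$ so small that $f$ generates $I_q(X)$ for every $q \in X \cap \Delta$.
Then $\Sigma_q X$ is the germ of $S_q(Z)$ at $q$.  Let $R$ be the union of the
irreducible components of $\widehat{Z}$ of dimension at least $(n+1)k$.  It is a
complex-analytic subvariety, and Lemma~\ref{lemma:power} gives
\begin{equation*}
X_{[k]} \cap \Delta = \{ q \in X \cap \Delta : \widehat{q} \in R \} .
\end{equation*}
As $q \mapsto \widehat{q}$ is real-analytic, this set is a real-analytic subvariety
of $\Delta$.  For $k=n$ it is the set $A$ of Proposition~\ref{prop:top}, so it is
complex-analytic, of dimension at most $d-n-1$ at $p$.  The point $p \in X$ was
arbitrary and $X$ is closed in $U$, so the result follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The sets $X_{[k]}$ are semianalytic} \label{sec:noncoh}

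Without coherence one variety is not enough, but finitely many are.

\begin{thm} \label{thm:finite}
There are an open neighborhood $\Omega \subset \Delta \times \Delta^*$ of
$\iota(p)$ and finitely many pairs $(G_\alpha,Y_\alpha)$ of semianalytic subsets of
$\Omega$ with the following properties.
\begin{enumerate}[(i)]
\item
Each $G_\alpha$ is open, and $Y_\alpha$ is a complex-analytic subvariety of
$G_\alpha$ that contains $\iota(X) \cap G_\alpha$.
\item
For every $q \in X$ with $\iota(q) \in \Omega$, there is an $\alpha$ such that
$\iota(q) \in G_\alpha$ and the germ of $Y_\alpha$ at $\iota(q)$ is $\sX_q$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $Z_0 = Z$, $Z_{j+1} = (Z_j)_{\text{sing}}$, and $T_j = (Z_j)_{\text{reg}}$.  By
(F3), $Z$ is the disjoint union of finitely many $T_j$.  These are semianalytic
complex submanifolds, possibly with components of different dimensions, and they
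are $\sigma$-invariant because $Z$ is.  Apply Lemma~\ref{lemma:cells} to the $T_j$
at $\iota(p)$ to get $\Omega$ and its cells.  In the rest of the proof, all sets
are intersected with $\Omega$ and closures are taken in $\Omega$.

The pairs are indexed by the finitely many sets $E \subset Z$ that are unions of
cells.  Let $G_E$ be the set of points that have a neighborhood in which $E$
contains $\iota(X)$ and each $E \cap T_j$ is open and closed relative to $T_j$.
That is, $G_E$ is the complement of the closure of
\begin{equation*}
\bigl( \iota(X) \setminus E \bigr) \cup
\bigcup_j \Bigl( T_j \cap \overline{T_j \cap E} \cap
\overline{T_j \setminus E} \Bigr) .
\end{equation*}
Let $Y_E = \overline{E} \cap G_E$.  Both sets are semianalytic by (F1), $G_E$ is
open, and $Y_E$ contains $\iota(X) \cap G_E$.  The set $E \cap T_j \cap G_E$ is a
union of connected components of $(Z_j \cap G_E)_{\text{reg}}$, so its closure in
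$G_E$ is a subvariety by (F3).  The union of these closures is $Y_E$, which
proves~(i).

For (ii), let $\sY$ be a representative of $\sX_q$ in an open neighborhood
$W \subset \Omega$ of $\iota(q)$, with $\iota(X) \cap W \subset \sY$.  Let $K$ be
the union, over all $j$, of the connected components of $T_j \cap W$ that meet the
diagonal.  The diagonal points of $T_j \cap W$ belong to $\iota(X)$, and hence to
$\sY$.  By Lemma~\ref{lemma:unique}, $\sY$ contains a nonempty open subset of each
of these components, and by the identity theorem it contains the whole component.
Therefore
\begin{equation} \label{eq:sandwich}
\iota(X) \cap W \subset K \subset \sY .
\end{equation}

Each cell $C \subset Z$ lies in some $T_j$ and is connected at $\iota(q)$.  So
there is a neighborhood $W_C \subset W$ of $\iota(q)$ such that $C \cap W_C$ is a
connected subset of $T_j \cap W$.  This subset is either contained in $K$ or
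disjoint from $K$.  Let $E$ be the union of the cells for which it is contained in
$K$.  Then $E$ and $K$ agree on the neighborhood $\bigcap_C W_C$ of $\iota(q)$.
Since $K$ contains $\iota(X) \cap W$ and $K \cap T_j$ is open and closed in
$T_j \cap W$, we have $\iota(q) \in G_E$.  By~\eqref{eq:sandwich}, the
complex-analytic germ of $Y_E$ at $\iota(q)$ contains the germ of $\iota(X)$ and is
contained in $\sX_q$.  By minimality, it equals $\sX_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The claim about the germs of $X_{[n]}$ is contained in Proposition~\ref{prop:top}.
As $X$ is closed, it remains to show that $X_{[k]}$ is closed and semianalytic in
the neighborhood $V = \iota^{-1}(\Omega)$ of $p$, where $\Omega$ and the pairs
$(G_\alpha,Y_\alpha)$ come from Theorem~\ref{thm:finite}.

Let $q \in X \cap V$.  Whenever $\iota(q) \in G_\alpha$, the germ of $Y_\alpha$ at
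$\iota(q)$ contains $\sX_q$, and for at least one such $\alpha$ it equals $\sX_q$.
Hence
\begin{equation*}
\dim \Sigma_q X =
\min \bigl\{ \dim_q S_q(Y_\alpha) : \iota(q) \in G_\alpha \bigr\} .
\end{equation*}
Let $R_\alpha$ be the set of points of $\widehat{\Omega}$ at which the semianalytic
set $\widehat{Y}_\alpha$ has real dimension at least $2(n+1)k$.  It is closed and
semianalytic in $\widehat{\Omega}$ by (F2).  If $\iota(q) \in G_\alpha$, then
$\widehat{Y}_\alpha$ is a complex-analytic subvariety near $\widehat{q}$, and
Lemma~\ref{lemma:power} says that $\dim_q S_q(Y_\alpha) \geq k$ if and only if
$\widehat{q} \in R_\alpha$.  Thus
\begin{equation} \label{eq:formula}
X_{[k]} \cap V = X \cap \bigcap_\alpha
\bigl\{ q \in V : \iota(q) \notin G_\alpha \text{ or }
\widehat{q} \in R_\alpha \bigr\} ,
\end{equation}
which is a finite intersection of closed semianalytic subsets of $V$.
\end{proof}

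%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Examples} \label{sec:examples}

\begin{example} \label{example:cone}
The bound $d-n-1$ is attained by the familiar cone
$X = \{ |z_1|^2 = |z_2|^2 \}$ in $\C^2$, for which $d=3$.  The quadratic form
$z_1\zeta_1 - z_2\zeta_2$ is irreducible as a germ at the origin and has nonzero
differential elsewhere.  Since $X$ has dimension $3$ at every point,
$|z_1|^2-|z_2|^2$ generates the ideal at every point, and $X$ is coherent.  The
function $z_1\bar{q}_1 - z_2\bar{q}_2$ vanishes identically only for $q=0$.  So
$X_{[2]} = \{ 0 \}$, which has dimension $d-n-1 = 0$.
\end{example}

\begin{example} \label{example:umbrella}
We illustrate Theorem~\ref{thm:finite} on the hypersurface
of~\cite[Example 6.5]{Lebl},
\begin{equation*}
X = \bigl\{ z \in \C^3 : |z_1|^2 = 2 (\Re z_3) |z_2|^2 \bigr\} ,
\qquad
Z = \bigl\{ z_1\zeta_1 = (z_3+\zeta_3) z_2\zeta_2 \bigr\} .
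\end{equation*}
The singular locus of $Z$ has dimension $2$, while two hypersurface germs in $\C^6$
meet in dimension at least $4$.  So every germ of $Z$ is irreducible.  At points
$q \in X$ with $\Re q_3 \geq 0$, the set $X$ has dimension $5$, and hence $\sX_q$
is the germ of $Z$.  Where $\Re z_3 < 0$, the set $X$ coincides with the line
$z_1=z_2=0$.  Two pairs therefore suffice:
\begin{gather*}
G_1 = \C^6 , \qquad Y_1 = Z , \\
G_2 = \{ \Re (z_3+\zeta_3) < 0 \} , \qquad
Y_2 = G_2 \cap \{ z_1=z_2=\zeta_1=\zeta_2=0 \} .
\end{gather*}
For $q \in X$, the set $S_q(Y_1)$ has dimension $3$ exactly when $q_1=q_2=0$, and
$S_q(Y_2)$ has dimension $1$ whenever $\iota(q) \in G_2$.
Formula~\eqref{eq:formula} gives the half-plane
\begin{equation*}
X_{[3]} = \{ z_1 = z_2 = 0 ,\ \Re z_3 \geq 0 \} ,
\end{equation*}
as found in~\cite{Lebl}.  The inequality, which keeps $X_{[3]}$ from being a
subvariety, is the condition $\iota(q) \notin G_2$.
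\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
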